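# Finite size scaling at the MCT transition: Self-averaging and critical window for a mean field spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the Mode Coupling Theory (MCT) transition of the Random Orthogonal Model is rounded in a system of $N$ spins. It has been proposed that each sample has a transition of width $N^{-2/3}$, located at a temperature that fluctuates by $N^{-1/2}$. We prove that the model behaves differently. At fixed spectrum, the equilibrium dynamics is self-averaging, uniformly in a range of temperatures that contains the dynamical temperature, and for all times up to $\exp(N^\alpha)$ with $\alpha<1/3$. With a random spectrum, the dependence on the sample reduces to the trace of the coupling matrix. The transition of a single sample is at least $N^{-1/2}$ wide. If this is its actual width, the peak of the four-point susceptibility is of order $N$. The proofs are non-perturbative and cover the $\beta$, $\alpha$ and activated regimes at once. They rest on a response formula whose size does not grow with time.

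## 1. Introduction

MCT describes the slowing down of super-cooled liquids as the approach to a dynamical transition at a temperature $T_d$ [1]. This transition is avoided in real liquids, but it is sharp in a class of mean field spin glasses [2]. In these models only the finite number of spins rounds it. Their finite size scaling (FSS) is therefore the simplest setting in which to ask how MCT crosses over to activated dynamics.

Sarlat, Billoire, Biroli and Bouchaud [3] studied this question for the Random Orthogonal Model (ROM) [4, 5]. They found a critical window of width $N^{-1/2}$ and attributed it to sample to sample fluctuations of $T_d$. Franz, Parisi, Ricci-Tersenghi and Rizzo [6] later argued, by perturbative replica field theory, that the dominant randomness is that of the initial configuration. Their theory describes the $\beta$ regime. The data of [3] concern the $\alpha$ regime, on times that diverge with $N$. To our knowledge neither picture has been established there for the microscopic dynamics.

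Our first main result is that the couplings do not produce the window. For a given spectrum, every moment of the dynamical overlap is close to its disorder average, simultaneously at all temperatures in a range containing $T_d$ and at all times up to $\exp(N^\alpha)$, $\alpha<1/3$ (Theorem 1). This includes the activated times $\exp(CN^{1/4})$ expected inside the window.

Our second main result concerns one sample. Its correlation function cannot change appreciably over a temperature interval $N^{-2/3}$ (Theorem 2). We also prove an inequality between the temperature response and the four-point susceptibility for stochastic dynamics (Theorem 3). It shows that the window is at least $N^{-1/2}$, and that a window of this width forces a susceptibility of order $N$.

Section 2 recalls earlier work. Section 3 defines the model and states the static estimates that we need. Section 4 derives the response formula, and section 5 applies it to FSS. The static estimates are proved in the appendices.

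## 2. FSS at the dynamical transition: A short summary of known results

The phenomenological theory of [3] has three ingredients.

1. A sample $\omega$ enters the critical dynamics only through a pseudo-critical temperature $T_d(\omega)$, with fluctuations of order $N^{-1/2}$.
2. In each sample, observables are functions of $N^{2/3}(T-T_d(\omega))$.
3. Below $T_d(\omega)$ the barriers grow as $N|T-T_d(\omega)|^{3/2}$. They are thus of order $N^{1/4}$ in the averaged window.

It predicts that the peak of the averaged four-point susceptibility scales as $N^s$ with $s=3/4$. The simulations of [3], for $N\le256$, gave $s\simeq1$.

In [6] the initial condition acts as a random field in a cubic theory, which also gives a window $N^{-1/2}$. This approach was developed into a dynamical theory of the $\beta$ regime by Rizzo [7]. A susceptibility of order $N$ in the $\alpha$ regime was proposed in [8], from simulations and an effective equation. For the ROM, the replica method has also given the MCT exponents [9] and the Gaussian fluctuations in the glass phase [10].

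Self-averaging of mean field dynamics is classical for times that stay finite as $N\to\infty$, while it may fail for diverging times [11]. Mean field limits have been proved for spherical models [12], and recently for orthogonally invariant couplings [13]. The annealed free energy of the ROM was proved to be correct at high temperature in [14].

For Newtonian dynamics, the four-point susceptibility is bounded below by the squared temperature response divided by the specific heat [15]. That argument does not apply to Monte Carlo dynamics, whose rates depend on temperature [16].

## 3. The Random Orthogonal Model: definitions and static properties

### 3.1 Definition of the model

Let $P=O^TP_0O$, where $P_0$ is an orthogonal projector of rank $K=pN$ and $O$ is Haar distributed on $SO(N)$. Set $P^\perp=1-P$ and $J=2P-1$. For $\sigma\in\{\pm1\}^N$,

$$H(\sigma)=-\tfrac12\sigma^TJ\sigma=N\left(\tfrac12-y(\sigma)\right),\qquad y(\sigma)=\sigma^TP\sigma/N .$$

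The Gibbs measure at $\beta=1/T$ is $\mu=w/Z$, with $w=e^{\beta Ny}$. Brackets denote thermal averages and an over-line denotes the average over $O$. The rank $K$ is fixed, except in section 5.2.

Each spin attempts a flip at rate one, with either the Metropolis or the heat-bath rule. The initial configuration is drawn from $\mu$. We define

$$q(t)=\frac{\sigma(0)\cdot\sigma(t)}N,\qquad G_k(t)=\langle q(t)^k\rangle,\qquad q_d=G_1,\qquad \chi_4=N(G_2-G_1^2).$$

These quantities refer to a single sample. For two configurations we write

$$u=\sigma^TP\sigma'/N,\qquad v=\sigma^TP^\perp\sigma'/N,\qquad r=u+v .$$

### 3.2 The range of temperatures

The annealed value $x\in(p,1)$ of $y$ is the solution of

$$\beta=\frac{1-p}{2(1-x)}-\frac p{2x}. \tag{1}$$

Let $I(r)=\frac{1+r}2\ln(1+r)+\frac{1-r}2\ln(1-r)$, and

$$\Phi_{p,x}(r)=\begin{cases}\frac p2\ln\left(1-\frac{r^2}x\right)-\frac12\ln(1-r^2),& r^2\le\frac{x-p}{1-p},\\[4pt] \frac p2\ln\frac px+\frac{1-p}2\ln\frac{1-p}{1-x},& r^2\ge\frac{x-p}{1-p}.\end{cases} \tag{2}$$

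We call $(p,\beta)$, with $0<p<1$ and $\beta>0$, *admissible* if $\sup_{0<r\le1}\Phi_{p,x}(r)/I(r)<1$. This ratio extends continuously to $r=0$, with value $1-p/x$, so the admissible set is open.

**Proposition 1.** *For $p=13/32$ every $T\ge0.168$ is admissible. For $p=1/2$ every $T\ge0.11$ is admissible.*

The proof is in Appendix A. The replica method gives $T_d\simeq0.177$ for $p=13/32$, the case simulated in [3], and $T_d\simeq0.134$ for the original model $p=1/2$ [4, 5]. Both lie inside the admissible range. Our proofs do not use these values.

From now on $\mathcal K$ is a compact set of admissible pairs, and $\mathcal B$ is an interval with $\{p\}\times\mathcal B\subset\mathcal K$. We take $N$ large. Positive constants $c,C$ may change from line to line, and depend only on $\mathcal K$ and on the fixed parameters of each statement. "With high probability" means with probability at least $1-N^{-A}$, for any prescribed $A$.

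### 3.3 The Gibbs measure and its rare regions

**Proposition 2.** *There is $\delta_0>0$ such that, with $\mathcal S=\{\sigma:|y(\sigma)-x|\le\delta_0\}$,*

$$\overline{\sum_\sigma w(\sigma)\,e^{N(y-x)^2/8}}\le C\,\overline Z, \tag{3}$$

$$\overline{\sum_{\sigma,\sigma'\in\mathcal S}w(\sigma)w(\sigma')\,e^{cN(u^2+v^2)}}\le C\,\overline Z^{\,2}, \tag{4}$$

$$\mathrm{Prob}\left(Z<e^{-h}\,\overline Z\right)\le Ce^{-ch^2}\qquad(h\ge0). \tag{5}$$

The proof is in Appendix B. We note two consequences. Let $c_H=(\langle H^2\rangle-\langle H\rangle^2)/N$. Jensen's inequality gives $c_H\le8\ln\langle e^{N(y-x)^2/8}\rangle$. Hence, by (3) and (5),

$$\overline{c_H}\le C. \tag{6}$$

Next, apply (3), Markov's inequality and (5) on a grid of spacing $1/N$ in $\beta$. Between grid points, $\mu$ changes by a bounded factor and $x$ by $O(1/N)$. So, with high probability,

$$\left\langle e^{N(y-x)^2/8}\right\rangle\le N^C\qquad\text{for all }\beta\in\mathcal B. \tag{7}$$

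At long times the dynamics is sensitive to rare regions, such as the tops of barriers. We therefore need an estimate that holds for every probability measure $\nu$ whose density with respect to $\mu$ is not too large.

**Proposition 3.** *Fix $0<\alpha<1/3$, and let $\ell=2N^\alpha$ and $\varepsilon=(\ell^3/N)^{1/8}$. For each $\beta\in\mathcal B$, with probability at least $1-Ce^{-\ell}$, every probability measure $\nu\le e^\ell\mu$ satisfies*

$$\big\|\nu(P\sigma\sigma^TP^\perp)\big\|^2=N^2\,(\nu\otimes\nu)(uv)\le CN\varepsilon . \tag{8}$$

Matrix norms are Hilbert–Schmidt unless stated otherwise. Both $u$ and $v$ are typically of order $N^{-1/2}$, so the small factor $\varepsilon$ comes from cancellations. We obtain it in Appendix C, using a number of replicas that grows with $N$.

## 4. Dynamical behavior: a response formula uniform in time

This section holds for any positive measure $\mu$ on the hypercube. Let $\mathcal L$ be the generator, and let $f$ be a vector-valued function with $|f(\sigma)|=1$. Put $f_t=e^{t\mathcal L}f$ and $G(t)=\langle f\cdot f_t\rangle$. The choice $f=\sigma^{\otimes k}/N^{k/2}$ gives $G=G_k$.

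We perturb the measure to $\mu_\theta\propto\mu e^{\theta\phi}$, change the rates accordingly, and write $\delta$ for $\partial_\theta$ at $\theta=0$. For the Metropolis rule we assume that neighboring configurations have different weights. This holds almost surely in our models. Without this assumption, $G$ is still locally Lipschitz in the weights.

**Lemma 1.** *For every $t\ge0$ there are probability measures $\nu_\pm\le(3+2Nt)\mu$, independent of $\phi$, such that*

$$\delta G(t)=3\,[\nu_+(\phi)-\nu_-(\phi)]. \tag{9}$$

Linear response formulas for Markov processes are standard (see e.g. [17]). What matters here is that the prefactor does not grow with $t$. Time enters only through the density bound, and will therefore cost only a logarithm.

*Proof.* We may assume $\langle\phi\rangle=0$, so that $\delta\mu=\phi\mu$. Let $W(\sigma,\sigma')\le1$ be the rate from $\sigma$ to a neighbor $\sigma'$. The Dirichlet form is

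$$\mathcal E(g,h)=\sum_{\text{edges}}\mu(\sigma)W(\sigma,\sigma')\,\nabla g\cdot\nabla h,\qquad\nabla g=g(\sigma')-g(\sigma).$$

With $\mu'=\mu(\sigma')$, the conductance $\mu W$ is $\min(\mu,\mu')$ or $\mu\mu'/(\mu+\mu')$. In both cases its logarithmic variation is $a(\sigma,\sigma')\phi(\sigma)+a(\sigma',\sigma)\phi(\sigma')$, with two non-negative weights that add up to one. Define

$$\mathcal D(g,h)(\sigma)=\sum_{\sigma'}a(\sigma,\sigma')W(\sigma,\sigma')\,\nabla g\cdot\nabla h .$$

Then

$$\mathcal E(g,h)=\langle\mathcal D(g,h)\rangle,\qquad\delta\mathcal E(g,h)=\langle\phi\,\mathcal D(g,h)\rangle. \tag{10}$$

The evolution equation reads $\langle h\cdot\dot f_t\rangle=-\mathcal E(h,f_t)$ for all $h$. Varying it and using Duhamel's formula gives

$$\delta G(t)=\langle\phi\,f\cdot f_t\rangle-\int_0^t\left\langle\phi\left[f_{t-s}\cdot\dot f_s+\mathcal D(f_{t-s},f_s)\right]\right\rangle ds .$$

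We integrate the term $f_{t-s}\cdot\dot f_s$ by parts on $[0,t/2]$. The result is $\delta G=\langle\phi\,m_t\rangle$, where

$$m_t=2f\cdot f_t-|f_{t/2}|^2-2\int_{t/2}^tf_{t-s}\cdot\dot f_s\,ds-\int_0^t\mathcal D(f_{t-s},f_s)\,ds. \tag{11}$$

Since $\langle f_s\cdot f_{s'}\rangle=G(s+s')$, the two integrals cancel on average, and $\langle m_t\rangle=G(t)\in[0,1]$.

Pointwise, $|f_s|\le1$, $|\dot f_s|\le2N$ and $|\mathcal D(f_s,f_{s'})|\le4N$. Hence $|m_t|\le3+6Nt$.

The spectral theorem gives $\langle|\dot f_s|^2\rangle^{1/2}\le1/(es)$. Moreover $\langle|\mathcal D(g,h)|\rangle\le\frac12[\mathcal E(g,g)+\mathcal E(h,h)]$ and $\int_0^\infty\mathcal E(f_s,f_s)\,ds\le\frac12$. Therefore

$$\langle|m_t|\rangle\le3+\frac{2\ln2}e+\frac12<5 .$$

The positive and negative parts $h_\pm$ of $m_t-G(t)$ thus have a common mean $b\le3$, and are at most $4+6Nt$. The measures $\nu_\pm=(h_\pm+3-b)\mu/3$ have the required properties. ∎

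## 5. Finite size scaling

### 5.1 Sample to sample fluctuations

**Theorem 1.** *Fix $k\ge1$ and $0<\alpha<1/3$. With high probability,*

$$\sup_{\beta\in\mathcal B}\ \sup_{0\le t\le\exp(N^\alpha)}\left|G_k(t)-\overline{G_k(t)}\right|\le C\,N^{-(1-3\alpha)/16}\ln N. \tag{12}$$

*Proof.* The Haar measure on $SO(N)$ satisfies a logarithmic Sobolev inequality with constant $C/N$ [18]. By [19], every Lipschitz function $F$ then obeys

$$\|F-\overline F\|_{L^j}\le C\sqrt{j/N}\;\big\|\,|\nabla F|\,\big\|_{L^j}\qquad(j\ge2). \tag{13}$$

Fix $\beta$ and $t$, and take $F=G_k(t)$. A rotation $O\to Oe^{\theta\Omega}$, with $\Omega$ antisymmetric, corresponds to

$$\phi=\beta\,\sigma^T(P\Omega-\Omega P)\sigma=2\beta\,(P\sigma)^T\Omega\,P^\perp\sigma .$$

By Lemma 1,

$$|\nabla F|\le6\beta\sum_\pm\big\|\nu_\pm(P\sigma\sigma^TP^\perp)\big\| .$$

This is always at most $CN$. Since $3+2Nt\le e^\ell$, Proposition 3 shows that it is at most $C\sqrt{N\varepsilon}$ outside an event of probability $Ce^{-\ell}$. Choose $j=\lceil\ln^2N\rceil$. Then (13) gives

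$$\|F-\overline F\|_{L^j}\le C\sqrt j\left(\sqrt\varepsilon+\sqrt N\,e^{-\ell/j}\right)\le C\sqrt\varepsilon\,\ln N .$$

By Markov's inequality, the bound in (12) fails at the given $(\beta,t)$ with probability at most $e^{-j}$.

Finally, $|\partial_\beta G_k|\le3N$ by Lemma 1, $|t\,\partial_tG_k|\le1$ by the spectral theorem, and $|G_k(t)-1|\le2Nt$. A union bound over a grid of polynomial size in $(\beta,\ln t)$, with $t\ge N^{-2}$, completes the proof. ∎

In particular $q_d$ and $\chi_4/N$ are self-averaging. The same holds for the whole thermal distribution of $q(t)$, which is determined by its moments.

The consequence for pseudo-critical temperatures is immediate. Take any times $t_N\le\exp(N^\alpha)$. Suppose that $\overline{q_d}(t_N)$, at $\beta=\beta_N+h/\sqrt N$, converges locally uniformly to a strictly monotone function of $h$. Then $q_d(t_N)$ converges in probability to the same function. A temperature $T_d(\omega)$ defined by a level crossing within this window therefore fluctuates by $o(N^{-1/2})$.

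### 5.2 Random spectrum

The definition of the ROM in [3] can also be read as drawing the eigenvalues $\pm1$ of $J$ independently, with probabilities $p_0$ and $1-p_0$. Then $K$ is binomial and $\mathrm{Tr}\,J=2K-N$. With high probability, $K/N$ lies in any fixed neighborhood of $p_0$. Since admissibility is an open condition, we may apply Theorem 1 conditionally on $K$.

**Corollary 1.** *Let the eigenvalues be independent, and let $\{p_0\}\times\mathcal B$ be compact and admissible. Then (12) holds with $\overline{G_k}$ replaced by the average at fixed $\mathrm{Tr}\,J$.*

The assumption that one random number summarizes a sample is thus correct, and this number is $\mathrm{Tr}\,J$. If one accepts the replica transition line $T_d(p)$ of [5], the resulting shift of the transition is $T_d'(p_0)(K/N-p_0)$. It disappears when the spectrum is fixed.

### 5.3 FSS for single samples

**Theorem 2.** *With high probability, for all $\beta\in\mathcal B$, $t\ge0$ and $k\ge1$,*

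$$|\partial_\beta G_k(t)|\le C\sqrt{N\ln[N(1+t)]}. \tag{14}$$

*Proof.* Apply Lemma 1 with $\phi=N(y-x)$, where $x$ is held fixed. Jensen's inequality and (7) give

$$\nu_\pm\big(N(y-x)^2\big)\le8\ln\big[(3+2Nt)N^C\big].$$

The Cauchy–Schwarz inequality then gives (14). ∎

Over an interval of width $O(N^{-2/3})$, the functions $q_d$ and $\chi_4/N$ change by at most $CN^{-1/6}\sqrt{\ln[N(1+t)]}$. This vanishes whenever $\ln t\ll N^{1/3}$. Consider a scaling form

$$q_d(t)\simeq\mathcal F\big(t/t_N,\;N^{2/3}(T-T_d(\omega))\big),\qquad\ln t_N\ll N^{1/3}.$$

Whatever the choice of $T_d(\omega)$ in the admissible range, $\mathcal F$ cannot depend on its second argument. This rules out the second ingredient of section 2 for the correlation function.

The theorem controls the height of the correlation function. The time at which it crosses one prescribed level may vary faster, if the curve is flat at that level.

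### 5.4 The dynamical susceptibility

The logarithm in (14) can be absorbed in a change of time scale. To see this, define

$$Q(\beta,\tau)=\frac1\tau\int_0^\infty e^{-t/\tau}q_d(t)\,dt,\qquad\chi_4^*(\tau)=\max_{t\le N\tau}\chi_4(t).$$

The function $Q$ lies in $[0,1]$ and decreases with $\tau$.

**Theorem 3.** *With high probability, for all $\beta\in\mathcal B$ and $\tau>0$,*

$$|\partial_\beta Q|\le3\sqrt{c_H\,\chi_4^*(\tau)}+\Lambda(\tau)\,\tau|\partial_\tau Q|+\frac1N,\qquad\Lambda(\tau)=C\sqrt{N\ln[N(1+\tau)]}. \tag{15}$$

*Proof.* Take $f=\sigma/\sqrt N$. We have

$$Q=\max_g\left[2\langle f\cdot g\rangle-\langle|g|^2\rangle-\tau\mathcal E(g,g)\right],$$

and the maximum is attained at $g=\tau^{-1}\int_0^\infty e^{-t/\tau}f_t\,dt$. Hence $\partial_\tau Q=-\mathcal E(g,g)$. With $\phi=N(y-\langle y\rangle)$, equation (10) gives

$$\partial_\beta Q=\langle\phi\,(2f\cdot g-|g|^2)\rangle-\tau\langle\phi\,\mathcal D(g,g)\rangle. \tag{16}$$

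By reversibility and the Markov property, $f_s(\sigma)\cdot f_{s'}(\sigma)$ is the conditional expectation of $q(s+s')$ given $\sigma(s)=\sigma$. Its variance is therefore at most $\chi_4(s+s')/N$. By Minkowski's inequality, the standard deviations of $f\cdot g$ and $|g|^2$ are both at most $\sqrt{\chi_4^*/N}+(N+1)e^{-N}$. Since $\langle\phi^2\rangle=Nc_H\le N^2$, the first term of (16) is at most $3\sqrt{c_H\chi_4^*}+1/(2N)$ in absolute value.

In the second term, $0\le\mathcal D(g,g)\le4N$ and $|\phi|\le N$. The region $|\phi|\le\Lambda$ contributes at most $\Lambda\tau|\partial_\tau Q|$. By (7), its complement has measure at most $[N(1+\tau)]^{-5}$ if the constant in $\Lambda$ is large enough. It thus contributes at most $4N^{-3}$. ∎

Inequality (15) is a counterpart, for stochastic dynamics, of the bound of [15]. It gives no information when $N\to\infty$ at fixed $\tau$, where the term in $\Lambda$ dominates. It becomes effective in the critical window.

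Let $\beta_1,\beta_2\in\mathcal B$ and $d=|\beta_2-\beta_1|$, and suppose that $\tau_2\ge\tau_1e^{\Lambda(\tau_2)d}$. Along the path $\tau=\tau_1e^{\Lambda(\tau_2)|\beta-\beta_1|}$, the decrease of $Q$ with $\tau$ compensates the term in $\Lambda$. Integrating (15) gives

$$Q(\beta_2,\tau_2)-Q(\beta_1,\tau_1)\le3\sqrt{\max_\beta\chi_4^*(\tau_2)}\int\sqrt{c_H}\,d\beta+\frac dN. \tag{17}$$

The maximum and the integral are over the interval with endpoints $\beta_1,\beta_2$.

We say that *the transition takes place within a distance $d$* if there are fixed numbers $z_2>z_1\ge0$ and $\Delta>0$ such that

$$\overline Q(\beta_2,N^{z_2})-\overline Q(\beta_1,N^{z_1})\ge\Delta. \tag{18}$$

In words, a finite part of the correlation has decayed by the time $N^{z_1}$ at $\beta_1$, but survives until $N^{z_2}$ at $\beta_2$. Any crossover from a power-law to an activated relaxation time of the whole curve is of this kind.

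**Corollary 2.** *If (18) holds, then $d\ge cN^{-1/2}$. If in addition $d=O(N^{-1/2})$, then*

$$cN\le\max_\beta\ \max_{t\le N^{z_2+1}}\overline{\chi_4(t)}\le N. \tag{19}$$

*Proof.* For both claims we may assume $d=O(N^{-1/2})$. Then $\Lambda(N^{z_2})d=O(\sqrt{\ln N})$, so (17) applies with $\tau_i=N^{z_i}$. Call $\chi$ the maximum in (19). By Theorem 1, the maximum in (17) is at most $\chi+o(N)$ with high probability. Averaging (17) and using (6), we find

$$\Delta\le Cd\sqrt{\chi+o(N)}+o(1).$$

Since $\chi\le N$, both claims follow. ∎

Because of Theorem 1, condition (18) and these conclusions apply equally to a typical single sample. A window of order $N^{-1/2}$, as found in [3, 6], therefore requires $s=1$. This is the value measured in [3] and proposed in [8]. The value $s=3/4$ is excluded.

### 5.5 The p-spin model

Lemma 1 is not specific to the ROM. Consider the Ising model with interactions of order $m\ge3$,

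$$H=N^{-(m-1)/2}\sum_{i_1,\dots,i_m}g_{i_1\dots i_m}\sigma_{i_1}\cdots\sigma_{i_m},$$

where the couplings are independent standard Gaussians. Let $\beta_s$ be its static transition. Chen [20] proved that $\overline{\langle r^{2j}\rangle}\le C_jN^{-j}$ for every $j$, uniformly for $\beta\le\beta'<\beta_s$.

**Proposition 4.** *Fix $\beta'<\beta_s$ and $z,\eta>0$. For $0<\beta\le\beta'$ and $t\le N^z$, the sample to sample variance of $G_k(t)$ is at most $CN^{1-m/2+\eta}$.*

*Proof.* By Lemma 1, the squared gradient of $G_k$ with respect to the couplings is at most $18\beta^2N\sum_\pm(\nu_\pm\otimes\nu_\pm)(r^m)$. For $2j\ge m$, Hölder's inequality gives

$$(\nu_\pm\otimes\nu_\pm)(|r|^m)\le\left[(3+2Nt)^2\langle r^{2j}\rangle\right]^{m/2j}.$$

The average of the right-hand side is at most $CN^{-m/2+\eta}$ if $j$ is large. The Gaussian Poincaré inequality concludes the proof. ∎

## 6. Conclusions

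We have shown that the critical dynamics of the ROM depends on the sample, asymptotically, only through $\mathrm{Tr}\,J$. This holds beyond perturbation theory, and on time scales that extend into the activated regime. The $N^{-1/2}$ rounding is not the result of averaging sharper transitions, since each sample is rounded at least on that scale. This supports the picture of [6] in a regime that their expansion does not describe.

Several questions remain open. We have not proved that the window is *at most* $N^{-1/2}$, so (19) is conditional on that width. We have not computed the scaling function, and we take the location of $T_d$ from the replica method. The exponents $1/3$ and $1/16$ in Theorem 1 are probably not optimal. In particular, the theorem does not conflict with the strong fluctuations seen in [3] for $N\le256$. Finally, we have treated updates at random times and not sequential sweeps.

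## Appendix A. The admissible temperatures

Put $\xi=-\ln(1-r^2)$. For $p<x$,

$$\Phi_{p,x}(r)=\frac\xi2+\frac12\max\left\{p\ln X+(1-p)\ln Y:\ 0<X,Y\le1,\ xX+(1-x)Y\le1-r^2\right\}. \tag{A.1}$$

Indeed, the maximizer is $X=p(1-r^2)/x$, $Y=(1-p)(1-r^2)/(1-x)$ if this value of $Y$ is at most one. Otherwise it is $X=1-r^2/x$, $Y=1$. In both cases $X\le Y$, so the maximizer stays feasible when $x$ increases. Hence $\Phi$ is non-decreasing in $x$. Since $x$ increases with $\beta$, it suffices to check one value of $x$ for each $p$.

For $0<\lambda\le1-p$ we have $(1-p)\ln Y\le\lambda\ln Y$. Using this in (A.1), and then dropping the constraints $X,Y\le1$, gives

$$\Phi\le\frac{1-p-\lambda}2\,\xi+\frac12\left[p\ln\frac px+\lambda\ln\frac\lambda{1-x}-(p+\lambda)\ln(p+\lambda)\right]. \tag{A.2}$$

The function $I$ is concave in $\xi$, because $dI/d\xi=(1-r^2)\,\mathrm{artanh}(r)/2r$ is decreasing. It is thus enough to compare a line (A.2) with $I$ at the two ends of an interval. We use

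$$r=0.9:\ \ \xi<1.661,\ \ I>0.494;\qquad\qquad r=0.95:\ \ \xi<2.328,\ \ I>0.576 .$$

Take $p=13/32$ and $x=0.952$, for which $T<0.168$.

| Range of $r$ | $\lambda$ | Upper bound on $\Phi$ | Comparison with $I$ |
|---|---|---|---|
| $[0,0.9]$ | $p(1-x)/x$ | $0.287\,\xi$ | $I\ge0.297\,\xi$ |
| $[0.9,0.95]$ | $9/32$ | $\frac5{32}\xi+0.205$ | $0.465<0.494$ and $0.569<0.576$ |
| $[0.95,1]$ | $19/32$ | $0.574$ | $I>0.576$ |

Take $p=1/2$ and $x=0.974$, for which $T<0.11$. On $[0,0.95]$, the choice $\lambda=p(1-x)/x$ gives $\Phi\le0.244\,\xi$, while $I\ge0.247\,\xi$. On $[0.95,1]$, the choice $\lambda=1/2$ gives $\Phi\le0.573<I$. This proves Proposition 1.

## Appendix B. One and two replicas

We prove Proposition 2. Restricting the energy in a second moment, and bounding the lower tail by convexity, are devices taken from Talagrand [21].

Let $M=N-K$. For $n$ linearly independent configurations, set $R_{ij}=\sigma^i\cdot\sigma^j/N$ and $U_{ij}=\sigma^i\cdot P\sigma^j/N$. The matrix $R^{-1/2}UR^{-1/2}$ has the matrix Beta law with parameters $K/2$ and $M/2$ [22]. Hence $U$ has the density

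$$\rho_n(U|R)=c_n\,\frac{(\det U)^{(K-n-1)/2}\,(\det(R-U))^{(M-n-1)/2}}{(\det R)^{(N-n-1)/2}} \tag{B.1}$$

on $0<U<R$. Here $c_n=\Gamma_n(N/2)/[\Gamma_n(K/2)\Gamma_n(M/2)]$, with $\Gamma_n(z)=\pi^{n_2/2}\prod_{j=0}^{n-1}\Gamma(z-j/2)$ and $n_2=n(n-1)/2$. For $n\le\sqrt N$, Stirling's formula gives

$$c_n=c_1^n\left[\frac{Np(1-p)}{2\pi}\right]^{n_2/2}e^{O(n^3/N)},\qquad c_1\asymp\sqrt N\,p^{-K/2}(1-p)^{-M/2}. \tag{B.2}$$

**One replica.** We have $\rho_1(y)e^{\beta Ny}=c_1e^{N\psi(y)}/[y(1-y)]$, where

$$\psi(y)=\tfrac p2\ln y+\tfrac{1-p}2\ln(1-y)+\beta y .$$

By (1), $\psi$ is maximal at $x$. Since $\psi''\le-1/2$, we have $\psi(y)\le\psi(x)-(y-x)^2/4$. Laplace's method gives (3), together with

$$\overline Z\asymp2^Nc_1N^{-1/2}e^{N\psi(x)}\asymp\exp\left\{N\left[\beta x+\ln2-\Phi_{p,x}(1)\right]\right\}. \tag{B.3}$$

**Two replicas.** By compactness there are $\kappa\in(0,1)$ and $\delta_0>0$ such that $\Phi_{p,y}\le(1-\kappa)I$ whenever $|y-x|\le\delta_0$. Let $\sigma,\sigma'\in\mathcal S$ have $|r|<1$, write $y'=y(\sigma')$, and put

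$$X=1-\frac{u^2}{yy'},\qquad Y=1-\frac{v^2}{(1-y)(1-y')},\qquad h=\frac{p\ln X+(1-p)\ln Y+\xi}2 .$$

The Cauchy–Schwarz inequality gives $r^2\le y(1-X)+(1-y)(1-Y)$. This is the constraint in (A.1), so $h\le(1-\kappa)I(r)$. We also have $h\le\xi/2-c(u^2+v^2)$.

If $r^2\le1/2$, then $\xi/2\le2I$, and we average these two bounds with weights $1-\kappa/4$ and $\kappa/4$. If $r^2>1/2$, then $u^2+v^2\le8I$. In both cases,

$$h\le(1-\kappa/2)I(r)-c(u^2+v^2).$$

With $C_0=3/\min(p,1-p)$, equations (B.1) and (B.2) give

$$\rho_2\le C\sqrt N\,\rho_1(y)\rho_1(y')\,e^{(N-C_0)h+C_0\xi/2}.$$

The term $C_0\xi/2$ is bounded if $r^2\le1/2$. Otherwise $\xi\le\ln N$ and $I\ge1/4$, so it is at most $\kappa NI/4$. Therefore

$$\rho_2\le C\sqrt N\,\rho_1(y)\rho_1(y')\,e^{(1-\kappa/4)NI(r)-c'N(u^2+v^2)}$$

for some $c'>0$.

Take $c\le c'/2$ in (4). The integral over $u$ cancels the factor $\sqrt N$. The integrals over $y$ and $y'$, with their Boltzmann weights, each give at most $2^{-N}\overline Z$. For a uniformly chosen pair, Chernoff's bound gives $\mathrm{Prob}(NI(r)\ge b)\le2e^{-b}$, so $e^{(1-\kappa/4)NI(r)}$ has a bounded mean. The pairs with $|r|<1$ thus contribute at most $C\overline Z^{\,2}$.

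The pairs $\sigma'=\pm\sigma$ contribute at most $2e^{cN+\beta N(x+\delta_0)}\overline Z$. By (B.3), this is at most $C\overline Z^{\,2}e^{N(c+\beta\delta_0-\kappa\ln2)}$. Decreasing $c$ and $\delta_0$ if necessary, we obtain (4).

**Lower tail.** Let $\tilde Z=\sum_{\mathcal S}w$, and let $\tilde\mu$ be $\mu$ conditioned on $\mathcal S$. By (3), the mean of $\tilde Z$ is at least $\frac34\overline Z$. By (4) and the inequalities of Paley–Zygmund and Markov, there is a set $\mathcal G$ of projectors, of probability at least $c$, on which

$$\tilde Z\ge\overline Z/2,\qquad\|\tilde\mu(\sigma\sigma^T)\|^2=N^2(\tilde\mu\otimes\tilde\mu)(r^2)\le CN .$$

For $P\in\mathcal G$ and any projector $P'$ of rank $K$, Jensen's inequality gives

$$\ln Z(P')\ge\ln\tilde Z(P)+\beta\,\mathrm{Tr}\big[(P'-P)\,\tilde\mu(\sigma\sigma^T)\big]\ge\ln(\overline Z/2)-C\sqrt N\,\|P'-P\| .$$

By concentration of measure on $SO(N)$ [18], the distance from a random $P'$ to $\mathcal G$ exceeds $b/\sqrt N$ with probability at most $Ce^{-cb^2}$. This proves (5).

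## Appendix C. Many replicas

We prove Proposition 3. Choose

$$n=\lceil(N\ell)^{1/4}\rceil,\qquad\eta=n\sqrt{\ell/N},\qquad\text{so that}\qquad\eta\asymp\ell/n\asymp\varepsilon^2\to0 .$$

For $n$ replicas, put $D=U-x\mathbb 1$ and $E=R-\mathbb 1$. Let $\mathcal A$ be the set of $n$-tuples for which all entries of $D$ and $E$ are at most $C_1\sqrt{\ell/N}$ in absolute value. The constant $C_1$ is fixed in the last step. On $\mathcal A$ we have $\|D\|,\|E\|\le C_1\eta$. Let $S=N\sum_{i<j}u_{ij}v_{ij}$, where $u_{ij}$ and $v_{ij}$ refer to the pair $(\sigma^i,\sigma^j)$. We first show that

$$\overline{\sum_{\mathcal A}e^{\varepsilon S}\prod_iw(\sigma^i)}\le\overline Z^{\,n}e^{Cn\ell}. \tag{C.1}$$

Since $n\ell\ll n^2$, all terms of order $n^2$ in the exponent must cancel.

**Expansion of the density.** We expand the logarithm of $\rho_n\,e^{\beta N\mathrm{Tr}\,U}$ in $D$ and $E$. By (1) and $\mathrm{Tr}\,E=0$, the linear terms reduce to $O(n|\mathrm{Tr}\,D|)=O(n\eta)$. Higher order terms, and the replacement of $K-n-1$, $M-n-1$, $N-n-1$ by $K$, $M$, $N$, change each quadratic term by a relative amount $O(\eta)$. Set

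$$a=\frac{x^2}p,\qquad b=\frac{(1-x)^2}{1-p},\qquad a'=\frac a{1-C\eta},\qquad b'=\frac b{1-C\eta}.$$

The quadratic and higher terms together are then at most

$$-\frac N{4a'}\mathrm{Tr}\,D^2-\frac N{4b'}\mathrm{Tr}\,(E-D)^2+\frac{N(1+C\eta)}4\mathrm{Tr}\,E^2 .$$

We discard the contributions of the diagonal entries, which are negative, and evaluate the constant term with (B.2) and (B.3). On $\mathcal A$, this gives

$$\rho_n\,e^{\beta N\mathrm{Tr}\,U}\le(2^{-N}\overline Z)^ne^{Cn\ell}\prod_{i<j}\sqrt{\frac N{2\pi ab}}\,\exp\left\{-\frac N2\left[\frac{u_{ij}^2}{a'}+\frac{v_{ij}^2}{b'}-(1+C\eta)R_{ij}^2\right]\right\}.$$

**Integration over $U$.** The diagonal entries range over $[0,1]$ and contribute at most one. For each pair, with $v=r-u$, a Gaussian integration gives

$$\sqrt{\frac N{2\pi ab}}\int du\;e^{-N\left(u^2/2a'+v^2/2b'-\varepsilon uv\right)}=e^{O(\varepsilon^2)}\,s^{-1/2}e^{-Nr^2/2s},\qquad s=\frac{a'+b'+2\varepsilon a'b'}{1-\varepsilon^2a'b'} .$$

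By the Cauchy–Schwarz inequality $a+b\ge1$, so $1\le s\le C$. Put $g=1+C\eta-1/s$, which is non-negative. Since $\varepsilon^2n^2\asymp n\ell$, the left side of (C.1) is at most

$$\overline Z^{\,n}e^{Cn\ell}\,s^{-n_2/2}\;\mathbb E\left[\mathbf 1_{\|E\|\le C_1\eta}\,\exp\Big(\frac{gN}2\sum_{i<j}R_{ij}^2\Big)\right], \tag{C.2}$$

where $\mathbb E$ is the average over independent uniform configurations.

**Sum over the spins.** We average over $\sigma^n,\sigma^{n-1},\dots$ in turn. Let $R'$ be the overlap matrix of the first $j-1$ replicas, and let $\zeta$ be a standard Gaussian vector. Using $g\ge0$ and $\cosh b\le e^{b^2/2}$,

$$\mathbb E_{\sigma^j}\,e^{\frac{gN}2\sum_{i<j}R_{ij}^2}=\mathbb E_\zeta\,\mathbb E_{\sigma^j}\,e^{\sqrt{g/N}\sum_{i<j}\zeta_i\,\sigma^i\cdot\sigma^j}\le\mathbb E_\zeta\,e^{g\,\zeta^TR'\zeta/2}=\det(1-gR')^{-1/2}.$$

At each step we keep the constraint that the largest eigenvalue of $R'$ is at most $1+C_1\eta$. The right-hand side is then at most $(se^{C\eta})^{(j-1)/2}$. The product over $j$ is $s^{n_2/2}e^{O(\eta n^2)}$, and it cancels the factor $s^{-n_2/2}$ in (C.2). Since $\eta n^2\asymp n\ell$, this proves (C.1).

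**Transfer to $\nu$.** By Markov's inequality and (5), the following holds with probability at least $1-Ce^{-\ell}$. We have $Z\ge e^{-\ell}\overline Z$, and each of the sums in (3), (4) and (C.1) is at most $e^\ell$ times the stated bound on its mean. Fix such a sample and any probability measure $\nu\le e^\ell\mu$. Then

$$\nu\left(|y-x|>C_1\sqrt{\ell/N}\right)\le Ce^{3\ell-C_1^2\ell/8},$$

$$(\nu\otimes\nu)\left(\sigma,\sigma'\in\mathcal S,\ u^2+v^2>C_1^2\ell/2N\right)\le Ce^{5\ell-cC_1^2\ell/2}.$$

For $C_1$ large, depending only on $\mathcal K$, a union bound gives $\nu^{\otimes n}(\mathcal A^c)\le n^2e^{-\ell}$.

Let $\hat\nu$ be $\nu^{\otimes n}$ conditioned on $\mathcal A$. Since $|S|\le Nn^2$,

$$\hat\nu(S)\ge n_2N\,(\nu\otimes\nu)(uv)-1 .$$

On the other hand $\hat\nu\le2e^{n\ell}\,\mathbf 1_{\mathcal A}\,\mu^{\otimes n}$. Jensen's inequality and the bound on the sum in (C.1) give

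$$e^{\varepsilon\hat\nu(S)}\le2e^{n\ell}\,\mu^{\otimes n}\big(\mathbf 1_{\mathcal A}\,e^{\varepsilon S}\big)\le e^{Cn\ell}.$$

Combining the last two inequalities, $N(\nu\otimes\nu)(uv)\le C\ell/(n\varepsilon)\le C\varepsilon$. This is (8). ∎
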